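\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[british]{babel}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\adj}{adj}
\newcommand*\circled[1]{\tikz[baseline=(char.base)]{
  \node[shape=circle,draw,inner sep=1.5pt] (char) {#1};}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Rational angles in planes over a real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

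\begin{abstract}
Dvornicich, Veneziano and Zannier proved that if three independent angles of a plane lattice are rational multiples of $\pi$, then their denominators are bounded, apart from two symmetric families. We extend this theorem from $\Q$ to every subfield $K$ of $\R$, uniformly: with the same exceptions, the corresponding roots of unity generate an extension of $K$ of degree at most $512$, and at most $10$ if the common denominator is prime. Over fields of degree at most $d$, the largest denominator has exact order $d\log\log d$. We also treat angles that are not rational multiples of $\pi$, and we bound the number of rational angles independently of $K$.
\end{abstract}

\maketitle

\section{Introduction}

Call an angle \emph{rational} if its amplitude is $a\pi/b$ with $a,b$ coprime integers, and call $b>0$ its \emph{denominator}. Plane lattices depend on two parameters up to similarity, so it is easy to arrange two rational angles in a lattice, whereas a third is a coincidence. This paper is about such coincidences, and about how little their scarcity owes to the vertices having rational coordinates.

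\medskip

We first recall what is known. Gardner and Gritzmann \cite{GG} found the rational cross-ratios of four roots of unity, which govern four lattice lines meeting pairwise at rational angles. Dvornicich, Veneziano and Zannier \cite[Theorem 1.1]{DVZ} treated three independent rational angles in any position. They proved that either the lattice belongs to one of two explicit families, or all denominators are at most
\[
2^7\cdot3^4\cdot5^3\cdot\Big(\prod_{7\le p\le 37}p\Big)^2 .
\]
Together with Lombardo \cite{DLVZ}, they then obtained a complete classification with the help of a computer. Both papers use the action of the full Galois group of a cyclotomic field on an equation with rational coefficients. Beyond $\Q$, Huck and Spie\ss\ \cite{HS} showed that a given real number field contains only finitely many cross-ratios of four roots of unity; this again concerns four lines.

\medskip

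Let $K$ be a subfield of $\R$. A \emph{$K$-space} is the $K$-span $V$ of two $\R$-linearly independent complex numbers. A lattice spans a $\Q$-space, and for $n\geq3$ any invertible linear image of the module $\Z[e^{2\pi i/n}]$ spans a $\Q(\cos 2\pi/n)$-space. A \emph{line} of $V$ joins the origin to another point of $V$, and an \emph{angle} of $V$ is a pair of distinct lines.

Three distinct angles are \emph{independent} if their sides comprise at least four lines. For rational angles, the cases of four, five and six lines are the types \circled{4}, \circled{3}+\circled{2} and \circled{2}+\circled{2}+\circled{2} of \cite{DVZ}. A linear reflection $\iota$ of the plane preserves two perpendicular lines. We call an independent triple \emph{symmetric} if, for some such $\iota$,
\begin{enumerate}
\item[(a)] one angle is formed by the two preserved lines, and $\iota$ exchanges the other two angles; or
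\item[(b)] the sides are the two preserved lines and two lines exchanged by $\iota$.
\end{enumerate}
These are the two families of \cite{DVZ}. Their denominators are unbounded already over $\Q$. Our main result says that no field produces further exceptions, and that a single bound serves for all fields.

\begin{thm}\label{thm:main}
Let $K$ be any subfield of $\R$. Suppose that a $K$-space has an independent, non-symmetric triple of rational angles, with least common denominator $N$. Then
\[
[K(e^{2\pi i/N}):K]\le 512 .
\]
\end{thm}

If a space has an independent triple of rational angles, then each of its rational angles belongs to such a triple. So the theorem controls all of them when the space has no right angle. For $K=\Q$ it gives $N\le2310$, which contains the theorem of \cite{DVZ} but is superseded by \cite{DLVZ}. For number fields it gives the true rate of growth.

\begin{cor}\label{cor:growth}
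In Theorem~\ref{thm:main} we have $\phi(N)\le512\,[K\cap\Q^{\mathrm{ab}}:\Q]$. Let $b(d)$ be the largest denominator of an angle in such a triple, as $K$ ranges over the real fields of degree at most $d$. Then
\[
b(d)\asymp d\log\log d\qquad(d\to\infty),
\]
and the lower bound is attained by spaces without right angles.
\end{cor}

One would like to know the best constant in Theorem~\ref{thm:main}. We have not determined it; the examples below show that it is at least $8$. For prime denominators we can do much better than $512$.

\begin{thm}\label{thm:prime}
Let $\ell$ be a prime. If a $K$-space has three independent angles which are integer multiples of $\pi/\ell$, then $[K(e^{2\pi i/\ell}):K]\le10$.
\end{thm}

The hypothesis on the angles can be weakened as well. Call $\theta$ \emph{geodetic} if $\cos^2\theta\in\Q$; these are the pure geodetic angles of Conway, Radin and Sadun \cite{CRS}. Since $\pi$ is geodetic, part (ii) below extends the theorem of \cite{DVZ} for ordinary lattices, in a direction not covered by \cite{DLVZ}.

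\begin{thm}\label{thm:sub}
There are absolute constants $c_0,N_0\in\Z_{>0}$ with the following properties. Let $\theta_1,\theta_2,\theta_3$ be the amplitudes of an independent, non-symmetric triple of angles in a $K$-space.
\begin{enumerate}
\item[(i)] If a field $L$, with $K\subseteq L\subseteq\C$, contains a positive power of each $e^{2i\theta_j}$, then these three numbers generate an extension of $L$ of degree at most $c_0$.
\item[(ii)] If $K=\Q$ and each $\theta_j$ is a rational multiple of a geodetic angle, then each $N_0\theta_j$ is geodetic.
\end{enumerate}
\end{thm}

Finally, by \cite{DVZ} the number of rational angles of $\Q+\Q\tau$ is bounded unless $\tau$ is quadratic. Over general fields exactly one more degree has to be excluded.

\begin{thm}\label{thm:count}
If $\tau\in\C\setminus\R$ does not have degree $2$ or $4$ over $K$, then $K+K\tau$ has at most $c_0+1$ rational angles. In each of the two excluded degrees there are $K$ and $\tau$ for which every rational amplitude in $(0,\pi)$ occurs.
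\end{thm}

Once the parametric families are known (Proposition~\ref{prop:cosets}), Theorem~\ref{thm:main} with some very large constant follows from general results on torsion points \cite{BZ,Mar}, and this is how we obtain $c_0$. The value $512$ comes from adapting the method of Ruppert \cite{Rup} and Beukers and Smyth \cite{BS} to a single Galois orbit. Our equation is a Gram determinant, as in \cite{KKPR}. The proof of Theorem~\ref{thm:prime} starts from the reduction modulo $\ell$ that is familiar from Chebotar\"ev's theorem on roots of unity.

\subsection*{A concrete example}
The lines with inclinations $0,\ \frac{12}{35}\pi,\ \frac{10}{21}\pi,\ \frac{8}{15}\pi$ belong to a space over the sextic field $K=\Q(\sqrt5,\cos 2\pi/7)$. This space has no right angle. Here $N=105$, and the degree in Theorem~\ref{thm:main} is $8$ (see \S~\ref{sec:examples}).

\subsection*{Organization of the paper}\

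- In \S~\ref{sec:notation} and \S~\ref{sec:equations} we fix notation and attach a surface to a triple of angles.

- In \S~\ref{sec:degree} we bound the degree of the torsion points of this surface that lie in no parametric family.

- In \S~\ref{sec:families} we determine the families, completing the proof of Theorem~\ref{thm:main}.

- In \S~\ref{sec:prime} we treat prime denominators.

- In \S~\ref{sec:further} we prove Theorem~\ref{thm:sub} and the bound in Theorem~\ref{thm:count}.

- Section~\ref{sec:examples} contains the examples.

\section{Terminology and notation}\label{sec:notation}

After a homothety, a $K$-space is $K+K\tau$ with $\tau\notin\R$. We identify its lines with $\PP_1(K)$, letting $v$ correspond to $\R(\tau-v)$ and $\infty$ to $\R$. Consider the cross-ratio
\[
x(v,w;\tau,\tau')=\frac{(\tau-v)(\tau'-w)}{(\tau'-v)(\tau-w)} .
\]
If the lines $v,w$ form an angle of amplitude $\theta$, then $x(v,w;\tau,\bar\tau)=e^{\pm2i\theta}$. So the angle is rational with denominator $b$ exactly when this number is a root of unity of order $b$. Reversing either pair inverts $x$, and exchanging the two pairs leaves it unchanged.

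It is convenient to let $v,w,\tau,\tau'$ be any four distinct points of $\PP_1(\C)$. Let $y$ be a coordinate on $\PP_1$ with $y(\tau)=\infty$ and $y(\tau')=0$. Then $x=y(w)/y(v)$, so $x$ and one of $v,w$ determine the other.

Independence of three pairs $(v_j,w_j)$ is defined as before. So is symmetry with respect to $(\tau,\tau')$, where a reflection now means an involution of $\PP_1$ exchanging $\tau$ and $\tau'$, that is, a map $y\mapsto c/y$. If $\tau'=\bar\tau$ and the fixed points are real, this is a euclidean reflection. The two fixed points form a pair with $x=-1$. Four points with $y$-values $1,\xi,-\xi,\xi^2$ are in position (b).

A \emph{coset} is a translate of a subtorus of positive dimension. An exponent $\sigma\in\Aut(\C)$ denotes the action on coefficients.

\section{Equations}\label{sec:equations}

\subsection{The equation of one angle}
Let $W$ be the space of polynomials in $z$ of degree at most $2$, with the non-degenerate form
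\[
\pair{az^2+bz+c,\ a'z^2+b'z+c'}=bb'-2ac'-2a'c .
\]
The map $n(v,w)=(z-v)(z-w)/(v-w)$, extended by continuity at $\infty$, is an isomorphism from the ordered pairs of distinct points of $\PP_1$ onto the quadric $\pair{n,n}=1$. Expanding, we find
\begin{equation}\label{eq:pairing}
\pair{n(v,w),n(\tau,\tau')}=u(x):=\frac{1+x}{1-x},\qquad x=x(v,w;\tau,\tau').
\end{equation}
This equals $1$ exactly when $v=\tau$ or $w=\tau'$, and $-1$ exactly when $v=\tau'$ or $w=\tau$.

\begin{lemma}\label{lem:collinear}
If three distinct vectors $n(v_j,w_j)$ lie on an affine line, then $v_1=v_2=v_3$ or $w_1=w_2=w_3$.
\end{lemma}
\begin{proof}
The line lies on the quadric, so the three vectors have mutual products $1$. Hence any two of the pairs share their first entry or their second entry, and the claim follows.
\end{proof}

\subsection{The surface of three angles}
Let $(v_j,w_j)$, $j=1,2,3$, be independent pairs. Put $n_j=n(v_j,w_j)$ and $\Gamma=(\pair{n_i,n_j})$, and define
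\[
q(u_1,u_2,u_3)=
\begin{cases}
u^{\mathsf T}\Gamma^{-1}u-1&\text{if the $n_j$ are a basis of $W$},\\
k_1u_1+k_2u_2+k_3u_3&\text{if $\sum k_jn_j=0$ with $k\ne0$}.
\end{cases}
\]
In the second case no $k_j$ is zero, because no two of the $n_j$ are proportional. In both cases $q$ is irreducible.

Substituting $u_j=u(X_j)$ and clearing denominators gives an irreducible polynomial $f$ of degree at most $2$ in each variable. Let $S\subset\Gm^3$ be the surface $f=0$. If the pairs lie in $\PP_1(K)$, we may take $f$ with coefficients in $K$. By \eqref{eq:pairing}, $S$ contains the point
\begin{equation}\label{eq:P}
P=(x_1,x_2,x_3),\qquad x_j=x(v_j,w_j;\tau,\tau'),
\end{equation}
whenever $\tau\neq\tau'$ are different from all the $v_j,w_j$.

\begin{lemma}\label{lem:translate}
If $\eps\in\{\pm1\}^3$, $\eps\ne1$, and $\sigma\in\Aut(\C)$, then $S^\sigma\ne\eps S$.
\end{lemma}
\begin{proof}
Let $J=\{j:\eps_j=-1\}$, and let $m_j\ge1$ be the degree of $q$ in $u_j$. We have $u(-x)=1/u(x)$. So if $S^\sigma=\eps S$, the set of monomials of $q$ is preserved when we invert the $u_j$, $j\in J$, and multiply by $\prod_{j\in J}u_j^{m_j}$. For linear $q$ this fails, since some monomial acquires a degree other than $1$.

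For quadratic $q$, the constant term shows that $\sum_{j\in J}m_j=2$. If $J=\{1\}$, then $u_2^2,u_2u_3,u_3^2$ cannot occur in $q$, so $\Gamma^{-1}$ would be singular. If $J=\{1,2\}$, then none of $u_1^2,u_2^2,u_3^2$ occurs, so $\Gamma_{ij}^2=1$ for all $i,j$. Any two of the pairs then have a common point. By independence all three do, and the $n_j$ are not a basis.
\end{proof}

\subsection{Equations in roots of unity}
We quote two results. The first is not needed for Theorems~\ref{thm:main} and~\ref{thm:prime}.

\begin{thm}[\cite{BZ}; \cite{Mar}]\label{thm:BZ}
There is an absolute constant $c_0\geq1$ such that a surface in $\Gm^3$, defined by a complex polynomial of degree at most $6$, has at most $c_0$ torsion points lying on no coset contained in the surface.
\end{thm}

\begin{thm}[Chebotar\"ev, see \cite{SL}]\label{thm:Cheb}
If $\zeta$ has prime order $\ell$, every minor of the matrix $(\zeta^{ij})_{0\le i,j<\ell}$ is non-zero.
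\end{thm}

\section{Bounded degree outside special families}\label{sec:degree}

For a curve $C\subset\Gm^3$, let $d(C)$ be the maximum over $j$ of the number of points of $C$ at which $X_j$ takes a given generic value. We use two forms of B\'ezout's theorem.
\begin{itemize}
\item A polynomial of degree at most $k_j$ in $X_j$, which does not vanish on an irreducible $C$, has at most $(k_1+k_2+k_3)d(C)$ zeros on $C$.
\item Two coprime polynomials, of degrees at most $k$ and $k'$ in each variable, define a curve with $d\le2kk'$.
\end{itemize}

\subsection{Curves}
The next lemma is the argument of \cite{BS}, confined to a cyclic group.

\begin{lemma}\label{lem:curve}
Let $C\subset\Gm^3$ be an irreducible curve which is not a coset, and let $d=d(C)$. Let $Z\subset\Gm^3$ be cyclic of order $N$, and let $\cA\subset C$ be a set of generators of $Z$. Then:
\begin{enumerate}
\item[(i)] $|\cA|\le10d^2$;
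\item[(ii)] $|\cA|\le4d^2$ if $4\nmid N$;
\item[(iii)] $|\cA|\le8d^2$ if $\cA$ is an orbit of a subgroup of $(\Z/N\Z)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some projection of $C$ to a coordinate plane is a curve which is not a coset. Its irreducible equation has degree at most $d$ in each variable. After dividing this equation by one of its terms, the exponents generate a lattice of rank $2$. We can therefore write it as $h\circ\psi$, where $\psi:\Gm^3\to\Gm^2$ is a homomorphism and $h$ is an irreducible Laurent polynomial with constant term $1$, whose exponents generate $\Z^2$. In particular the four polynomials $h(\eps Y)$, $\eps\in\{\pm1\}^2$, are pairwise coprime.

Let $\sigma\in\Aut(\C)$, $\eta\in\Gm^2$ and $m\in\{1,2\}$. Then
\begin{equation}\label{eq:cut}
\#\{Q\in C:\ h^\sigma(\eta\,\psi(Q)^m)=0\}\le2md^2,
\end{equation}
unless $h(Y)$ divides $h^\sigma(\eta Y^m)$. For $m=1$ the exception means that the two polynomials are equal. For $m=2$ it cannot occur: all four $h(\eps Y)$ would be factors, and the degree is too small.

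Sort the points $Q\in\cA$ into \emph{classes} according to the $2$-primary part $\omega$ of $\psi(Q)$. Take $\sigma$ fixing the roots of unity of $2$-power order and squaring those of odd order. Then $\sigma\psi(Q)=\omega^{-1}\psi(Q)^2$, so by \eqref{eq:cut} each class has at most $4d^2$ elements. If $4\nmid N$ there is only one class. This proves (ii).

For $a\ge1$, let $H_a\subset\Aut(\C)$ be the subgroup fixing the roots of unity of odd order and those of order $2^a$. If no $H_a$ fixes $h$, then some $\sigma$ fixes $Z$ pointwise and moves $h$, and $|\cA|\le2d^2$. Otherwise, choose $\zeta$ in the $2$-primary part of $\psi(Z)$ and $a\ge1$ such that $h_\zeta(Y):=h(\zeta Y)$ is fixed by $H_a$, with $a$ as small as possible.

For $Q\in\cA$ write $\psi(Q)=\zeta R$, and let $2^b$ be the order of the $2$-primary part of $R$. Let $\eps$ be the element of order $2$ of the cyclic group $\psi(Z)$, if there is one. If $b\ge2$, every element of $H_{b-1}\setminus H_b$ sends $R$ to $\eps R$. So all the points with $b>a$ satisfy $h(\eps\psi(Q))=0$, and there are at most $2d^2$ of them.

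Suppose $a\ge2$, and fix $\sigma\in H_{a-1}\setminus H_a$. Together with $H_a$ it generates $H_{a-1}$. Points with $b<a$ satisfy $h_\zeta^\sigma(R)=0$, and $h_\zeta^\sigma\ne h_\zeta$ by minimality. Points with $b=a$ satisfy $h_\zeta^\sigma(\eps R)=0$. If such a point exists, then $\psi(Z)$ has an element $\xi$ of order $2^a$. In that case $h_\zeta^\sigma(\eps Y)\neq h_\zeta(Y)$, since otherwise $H_{a-1}$ would fix $h_{\zeta\xi}$. By \eqref{eq:cut} we get $|\cA|\le6d^2$.

Suppose $a=1$. The points with $b\le1$ fill at most two classes, which gives (i). In case (iii) all classes have the same size. If there are at most two of them, then $|\cA|\le8d^2$. If there are more, at least a third of the points have $b>1$, and $|\cA|\le6d^2$.
\end{proof}

\subsection{The surface}

\begin{prop}\label{prop:degree}
Let $S$ be the surface of three independent pairs in $\PP_1(K)$. If $P\in S$ is a torsion point lying on no coset contained in $S$, then $[K(P):K]\le512$.
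\end{prop}
\begin{proof}
Let $N$ be the order of $P$, and let $\cO\subset S$ be its set of conjugates over $K$. They all generate the same cyclic group. Let $\eps$ be the element of order $2$ of this group if $N$ is even, and let $\eps=1$ otherwise. Put
\[
T(X)=\eps X,\ \ k=2\quad\text{if }4\mid N;\qquad\quad T(X)=\eps X^2,\ \ k=4\quad\text{if }4\nmid N.
\]
On $\cO$ the map $T$ is raising to a power prime to $N$, namely $1+N/2$, $2+N/2$ or $2$. So it agrees there with some $\sigma\in\Aut(\C)$, and $f^\sigma\circ T$ vanishes on $\cO$.

This polynomial is not a multiple of $f$. For $4\mid N$ this is Lemma~\ref{lem:translate}. For $4\nmid N$ it would otherwise be a multiple of the eight polynomials $f(\eta X)$, $\eta\in\{\pm1\}^3$. These are pairwise coprime by the same lemma, and the degree does not allow it.

The polynomials of degree at most $k$ in each variable that vanish on $\cO$ form a space with a basis defined over $K$. Hence this space contains some $g$ with coefficients in $K$ which is not a multiple of $f$. The curve $D=\{f=g=0\}$ has $d(D)\le4k$. Let $C$ be an irreducible component through $P$; by hypothesis it is not a coset. Let $D_0\subseteq D$ be the union of its $r$ conjugates over $K$, and let $d=d(C)$. Then $\cO\subset D_0$ and $d(D_0)=rd$, and all components of $D_0$ contain equally many points of $\cO$.

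\emph{Case $4\mid N$.} Here $rd\le8$. If $r=1$, Lemma~\ref{lem:curve}(iii) gives $|\cO|\le512$. If $r\ge2$, part (i) gives $|\cO|\le10rd^2\le320$.

\emph{Case $4\nmid N$.} Here $rd\le16$. Both $f^\sigma\circ T$ and $g^\sigma\circ T$ vanish on $\cO$ and have degree at most $8$ in each variable. If one of them does not vanish on some component of $D_0$, then $|\cO|\le24rd\le384$.

Otherwise $T(D_0)\subseteq D^\sigma$, and we claim that $rd\le8$. If $T$ is injective on $D_0$ outside a finite set, then $2rd=d(T(D_0))\le16$. If it is not, some $\eta\in\{\pm1\}^3\setminus\{1\}$ maps a component of $D_0$ to a component of $D_0$. Conjugating over $K$, we get $\eta D_0=D_0$. So $D_0\subseteq S\cap\eta S$, which is a curve with $d\leq 8$. This proves the claim, and Lemma~\ref{lem:curve}(ii) gives $|\cO|\le4rd^2\le256$.
\end{proof}

\section{Parametric families}\label{sec:families}

The corresponding analysis in \cite[\S~6]{DVZ} uses both the rationality of the $v_j,w_j$ and the fact that the $x_j$ are roots of unity. We assume neither.

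\begin{prop}\label{prop:cosets}
If the point $P$ of \eqref{eq:P} lies on a coset contained in $S$, then the three pairs are symmetric with respect to $(\tau,\tau')$.
\end{prop}

Together with Proposition~\ref{prop:degree}, this proves Theorem~\ref{thm:main}.

For the proof, suppose that $x_j(t)=x_jt^{a_j}$ describes a curve in $S$, where the integers $a_j$ are not all zero. Reversing pairs, we may assume $a_j\ge0$. Since $x_j\ne1$, the $u_j(t)=u(x_j(t))$ are rational functions, and $q(u_1(t),u_2(t),u_3(t))=0$.

\subsection{If $q$ is linear}
Assume $a_1\ge a_2\ge a_3$, and let $\Pi_j$ be the set of poles of $u_j(t)$. It is empty if $a_j=0$. Otherwise it is a translate of the group of $a_j$-th roots of unity, and it determines $x_j(t)$. Each $\Pi_j$ lies in the union of the other two.

If $a_3=0$, then $\Pi_1=\Pi_2$. Hence $u_1=u_2$, $k_1=-k_2$ and $x_3=-1$. The involution fixing $v_3,w_3$ then exchanges $\tau,\tau'$. It acts on $W$ by $n\mapsto2\pair{n,n_3}n_3-n$. Since $n_3$ is proportional to $n_1-n_2$, it sends $n_1$ to $-n_2$. This is position (a).

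Let $a_3>0$. If two of the $\Pi_j$ coincide, then so do all three. Thus $x_1=x_2=x_3$ and $\sum k_j=0$. By Lemma~\ref{lem:collinear} the three pairs then coincide, which is absurd.

So $\Pi_1\cap\Pi_2$ and $\Pi_1\cap\Pi_3$ are translates of proper subgroups, and they cover $\Pi_1$. They must be its two halves. It follows that $a_2=a_3=a_1/2$, $x_3(t)=-x_2(t)$ and $x_1(t)=x_2(t)^2$. The only linear relation among the $u_j(t)$ is now $u_2+u_3=2u_1$, so $n_2+n_3=2n_1$. By Lemma~\ref{lem:collinear} the pairs share their first or their second entry. Normalise $y$ to be $1$ there. The four points then have $y$-values $1,\xi,-\xi,\xi^2$ with $\xi=x_2^{\pm1}$, which is position (b).

\subsection{If $q$ is quadratic}
Now the vector $p(t)\in W$ with $\pair{p(t),n_j}=u_j(t)$ satisfies $\pair{p(t),p(t)}=1$. So $p(t)=n(\tau(t),\tau'(t))$ for rational functions $\tau(t),\tau'(t)$, which take the values $\tau,\tau'$ at $t=1$.

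\subsubsection{If some $a_j$ is zero}
Say $a_3=0$, and choose the coordinate $z$ so that $(v_3,w_3)=(0,\infty)$. Then $\tau(t)=x_3\tau'(t)$, and $\tau'(t)$ is not constant. For $j=1,2$, let $E_j$ be the part of the divisor $[w_j]-[v_j]$ supported in $\C^*$. By independence, $E_1$ and $E_2$ are linearly independent.

On $\C^*$ the function $x(v_j,w_j;x_3z,z)$ has divisor $E_j-\iota E_j$, where $\iota(z)=z/x_3$. Since $x_1(t)^{a_2}/x_2(t)^{a_1}$ is constant, the non-zero divisor $a_2E_1-a_1E_2$ is invariant under $\iota$. It has at most two positive and at most two negative coefficients, so $x_3=-1$. Thus $\iota$ is a reflection, and
\[
a_2(E_1-\iota E_1)=a_1(E_2-\iota E_2).
\]
The support of $E_j-\iota E_j$ is $\{\pm v_j,\pm w_j\}\cap\C^*$, so this set is the same for $j=1,2$. If it has two elements, we are in position (b). If it has four, comparing positive parts gives $\{w_1,-v_1\}=\{w_2,-v_2\}$. Then $(v_2,w_2)=(-w_1,-v_1)$, which is position (a).

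\subsubsection{If all $a_j$ are positive}
We have $\pair{p(0),n_j}=1$, so for each $j$ either $v_j=\tau(0)$ or $w_j=\tau'(0)$. Hence two pairs share their first or their second entry. Reversing all pairs and exchanging $\tau,\tau'$ does not change the $x_j$. So we may assume $v_1=v_2=\infty$, $w_1=1$ and $w_2=0$. The third pair $(v,w)$ avoids $\infty$, because the $n_j$ are a basis.

From now on we write $x_j$ for $x_j(t)$. The coordinate $y$ with $y(\infty)=1$ has $y(1)=x_1$ and $y(0)=x_2$. Hence $y(z)=A_z/B_z$, where
\[
A_z=zx_1+(1-z)x_2-x_1x_2,\qquad B_z=1-(1-z)x_1-zx_2 .
\]
From $x_3=y(w)/y(v)$ we obtain
\[
(x_3-1)A_vB_w=(1-x_3^{-1})A_wB_v=(w-v)(x_1-x_2)(1-x_1)(1-x_2).
\]
Let $z$ be any element of $\{v,w\}\setminus\{0,1\}$; by independence there is at least one. At a zero $t\in\C^*$ of $A_z$ or $B_z$, two of $1,x_1,x_2$ are equal. Substituting this into $A_z=0$ or $B_z=0$ gives $x_1=x_2=1$ there.

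If $a_1=a_2$, then $x_1/x_2$ is a constant different from $1$, so $A_z$ and $B_z$ have no zeros in $\C^*$. This forces
\[
zx_1+(1-z)x_2=(1-z)x_1+zx_2=0,
\]
that is, $x_2=-x_1$ and $z=1/2$. Then $y(z)=x_1^2$.

If, say, $a_1<a_2$, then $B_z$ is a trinomial in $s=t^{\gcd(a_1,a_2)}$. The equalities $x_1=x_2=1$ hold for at most one value $s_0$ of $s$. So $B_z$ is a power of $1-s/s_0$, necessarily the square. Hence $x_2=x_1^2$, $z=-1$ and $y(z)=-x_1$.

In both cases $z$ is unique. So only four points are involved, and their $y$-values are $1,x_1,-x_1,x_1^2$. At $t=1$ this is position (b), and the proposition is proved. \qed

\section{Angles with prime denominator}\label{sec:prime}

We prove Theorem~\ref{thm:prime}. Suppose that the degree exceeds $10$. It is even, so it is at least $12$, and $\ell\ge13$. Write $x_j=\zeta^{a_j}$ with $\zeta$ of order $\ell$, and put $u_j(t)=u(t^{a_j})$. Then $q(u_1(t),u_2(t),u_3(t))$ vanishes at twelve or more conjugates of $\zeta$. The triple is not symmetric, since $\pi/2$ is not a multiple of $\pi/\ell$.

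\subsection{If two amplitudes agree}
Suppose $a_1\equiv\pm a_2\pmod\ell$; we may take $a_1=a_2$. Then $(1-t^{a_1})^2(1-t^{a_3})^2q$ is a combination of the nine monomials $t^{ia_1+ja_3}$, $0\le i,j\le2$. Two of these exponents can be congruent modulo $\ell$ only if $a_3/a_1\equiv\pm1,\pm2,\pm1/2$. In that event we change $\zeta$ and reverse pairs so that $(a_1,a_3)$ is $(1,1)$, $(1,2)$ or $(2,1)$; congruent exponents are then equal. By Theorem~\ref{thm:Cheb} the combination vanishes identically, contradicting Proposition~\ref{prop:cosets}.

From now on the numbers $A_j=a_j^2$ are distinct modulo $\ell$.

\subsection{Reduction modulo $\ell$}
Extend the $\ell$-adic valuation to $\C$. The residue field $\kappa$ is algebraically closed. Put $t=e^{-2h}$ and $s=h^2$. Then $hu_j=\Phi(A_js)/a_j$, where
\[
\Phi(s)=\sqrt s\coth\sqrt s=1+\frac s3-\frac{s^2}{45}+\frac{2s^3}{945}-\frac{s^4}{4725}+\frac{2s^5}{93555}-\cdots .
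\]
Let $F=u^{\mathsf T}Mu-m$ have integral coefficients and vanish at $(u_1(t),u_2(t),u_3(t))$ for twelve conjugates $t$ of $\zeta$. We claim that
\begin{equation}\label{eq:contact}
h^2F(u_1,u_2,u_3)=0\quad\text{in }\kappa[s]/(s^6).
\end{equation}
Indeed, $(1-t)^2F$ is a quotient of integral Laurent polynomials in $t$, and the denominator is a unit at $t=1$. The numerator has twelve roots congruent to $1$, so its reduction is divisible by $(1-t)^{12}$. Since $\ell\ge13$, the series $(1-t)/h$ is integral and invertible modulo $h^{12}$, and \eqref{eq:contact} follows.

By Vandermonde, a non-zero $\kappa$-linear combination of the $\Phi(A_js)$ has order at most $2$ in $s$. So $F$ cannot reduce to a product of two non-zero linear forms. Nor can it reduce to $L^2-m$ with $L$ linear and $m\ne0$, for then $h^2F$ has order at most $1$. Taking $F=q^2$, suitably scaled, we see that $q$ is not linear.

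Now scale $q$ to an integral $F=u^{\mathsf T}Mu-m$ with non-zero reduction, where $M=m\Gamma^{-1}$. Since $\Gamma_{jj}=1$, we have $m\,(\adj M)_{jj}=\det M$ for each $j$. If $M$ has rank $2$ over $\kappa$, then $\adj M$ is symmetric of rank $1$ and has a non-zero diagonal entry, so $m=0$ in $\kappa$. This case and the case of rank at most $1$ have just been excluded. Hence $\det M$ and $m$ are units, and $\Gamma$ is integral with invertible reduction.

\subsection{The order of contact}
We now work over $\kappa$. Realise $\Gamma$ as the Gram matrix of a basis $n_j$ of the space $W$ over $\kappa$. Define $p\in W[s]/(s^6)$ by $\pair{p,a_jn_j}=\Phi(A_js)$. By \eqref{eq:contact}, $\pair{p,p}=s$. So $p(0)$ is a non-zero isotropic vector, and after an isometry it is the constant polynomial $-1$. Then
\[
a_jn_j=\tfrac12\big((z-\mu_j)^2-A_j\big)
\]
for some $\mu_j\in\kappa$. Writing $p=-(p_2z^2+p_1z+p_0)$, we have
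\begin{equation}\label{eq:p}
\Phi(A_js)=p_2(\mu_j^2-A_j)+p_1\mu_j+p_0,\qquad p_1^2-4p_2p_0=s .
\end{equation}
Thus $p_2=-s/4+O(s^2)$, and after a translation of $z$ we may assume $p_1=O(s^2)$. The coefficient of $s$ in the first equation gives
\[
A_j=-3(\mu_j^2+4\lambda)
\]
for some $\lambda\in\kappa$. In particular the $\mu_j$ are distinct.

In the algebra $\kappa^3$ put $\mu=(\mu_1,\mu_2,\mu_3)$ and $B=\mu^2+4\lambda$. Then $1,\mu,B$ is a basis. Write
\[
\mu B=eB+e'\mu+e'',\qquad B^n=\beta_nB+\gamma_n\mu+\delta_n .
\]
We have $\beta_2=e^2+e'+4\lambda$, $\gamma_2=ee'+e''$, $\delta_2=ee''-4\lambda e'$, and
\[
\beta_{n+1}=\beta_2\beta_n+e\gamma_n+\delta_n,\quad
\gamma_{n+1}=\gamma_2\beta_n+e'\gamma_n,\quad
\delta_{n+1}=\delta_2\beta_n+e''\gamma_n .
\]
Note that $(\mu-e)(B-e')=\gamma_2$. So $\gamma_2\ne0$, since otherwise two of the $A_j$ would agree. Define series $\beta,\gamma,\delta$ by
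\begin{align*}
\beta B+\gamma\mu+\delta&=1-\Phi(-3Bs)\\
&=Bs+\frac{B^2s^2}5+\frac{2B^3s^3}{35}+\frac{3B^4s^4}{175}+\frac{2B^5s^5}{385}.
\end{align*}
By \eqref{eq:p} we have $p_2=-\beta/4$, $p_1=-\gamma$ and $p_0=1-\delta-\lambda\beta$. Hence
\begin{equation}\label{eq:key}
\gamma^2+\beta-\beta\delta-\lambda\beta^2\equiv s\pmod{s^6}.
\end{equation}

The coefficient of $s^2$ in \eqref{eq:key} gives $\beta_2=5\lambda$. Therefore
\[
e'=\lambda-e^2,\qquad \delta_2=e\gamma_2-4\lambda^2+3\lambda e^2+e^4 .
\]
The coefficient of $s^3$, multiplied by $35$, gives
\[
0=2e\gamma_2-5\delta_2-20\lambda^2=-e(3\gamma_2+15\lambda e+5e^3).
\]
Using this, the coefficient of $s^4$, multiplied by $175$, gives
\[
0=e\gamma_2(20\lambda-10e^2)-75\lambda\delta_2-300\lambda^3=-10e\gamma_2(\lambda+e^2).
\]

Suppose $e\ne0$. By homogeneity we may take $e=1$. Then $\lambda=-1$, $\gamma_2=10/3$, $\delta_2=-8/3$, $e'=-2$ and $e''=16/3$, and the recurrence yields
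\begin{align*}
\beta&=s-s^2+\tfrac{22}{15}s^3-\tfrac{31}{15}s^4+\tfrac{1394}{495}s^5,\\
\gamma&=\tfrac23s^2-\tfrac43s^3+\cdots,\\
\delta&=-\tfrac8{15}s^2+\tfrac{16}9s^3-\tfrac{248}{75}s^4+\cdots .
\end{align*}
The coefficient of $s^5$ on the left of \eqref{eq:key} is then $-16/99\ne0$. Therefore $e=0$.

\subsection{The remaining case}
The $\mu_j$ are now the roots of $z^3+3\lambda z-e''$. Hence $(\mu_i-\mu_j)^2=A_k$ whenever $\{i,j,k\}=\{1,2,3\}$. After reversing pairs and changing the $a_j$ by multiples of $\ell$, we thus have $a_1+a_2+a_3=0$. Moreover, in $\kappa$,
\[
a_ia_j\pair{n_i,n_j}=\tfrac12\big(A_i+A_j-(\mu_i-\mu_j)^2\big)=-a_ia_j .
\]
So $\Gamma$ reduces to the matrix $\Gamma_0$ with diagonal entries $1$ and all other entries $-1$.

We return to characteristic zero. There $\Gamma\ne\Gamma_0$, as at the end of the proof of Lemma~\ref{lem:translate}. Write $\Gamma=\Gamma_0+\varpi E$, where $\varpi\neq0$ and $E$ is integral with non-zero reduction and zero diagonal. Since $\sum a_j=0$, we have identically in $t$
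\[
u^{\mathsf T}\Gamma_0^{-1}u=-(u_1u_2+u_2u_3+u_3u_1)=1 .
\]
So \eqref{eq:contact} applies to $F=u^{\mathsf T}(\Gamma_0^{-1}-\Gamma^{-1})u/\varpi$. Its reduction is that of
\[
u^{\mathsf T}\Gamma_0^{-1}E\,\Gamma_0^{-1}u=\tfrac12\sum_{i<j}E_{ij}(u_i+u_k)(u_j+u_k),
\]
and along our curve $(u_i+u_k)(u_j+u_k)=u_k^2-1$. But
\[
h^2(u_k^2-1)=A_k^{-1}\big(1-A_ks/3+A_k^2s^2/15-\cdots\big),
\]
and by Vandermonde these three series are linearly independent modulo $s^3$. This contradicts \eqref{eq:contact} and proves Theorem~\ref{thm:prime}. \qed

\section{Submultiples of angles, and the number of rational angles}\label{sec:further}

\subsection{Proof of Theorem~\ref{thm:sub}}
(i) The conjugates of $P$ over $L$ lie on $S$ and have the form $\eta P$ with $\eta$ torsion. By Proposition~\ref{prop:cosets}, $P$ lies on no coset contained in $S$, and hence neither do its conjugates. Theorem~\ref{thm:BZ}, applied to $P^{-1}S$, shows that there are at most $c_0$ such $\eta$.

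(ii) A power of $x_j$ lies in a field $L_j$ which is $\Q$ or imaginary quadratic. By (i) with $L=L_1L_2L_3$, the field $L_j(x_j)$ has degree at most $8c_0$ over $\Q$. The norm of $x_j$ down to $L_j$ is $\zeta x_j^m$, where $1\le m\le8c_0$ and $\zeta$ is a root of unity in $L_j(x_j)$. The order of $\zeta$ is therefore bounded, and $x_j^{N_0}\in L_j$ for an absolute $N_0$. Since $|x_j|=1$, it follows that $\cos2N_0\theta_j\in\Q$. \qed

\subsection{The bound in Theorem~\ref{thm:count}}
The idea is to exchange the roles of the two pairs in the cross-ratio. Consider the graph whose vertices are the $\sigma\tau$ and whose edges are the $\{\sigma\tau,\sigma\bar\tau\}$, for $\sigma\in\Aut(\C/K)$. It is vertex-transitive, and it has at least three vertices. For an angle $(v,w)$ with $x=x(v,w;\tau,\bar\tau)$ we have
\begin{equation}\label{eq:dual}
x(\sigma\tau,\sigma\bar\tau;v,w)=\sigma(x).
\end{equation}

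Given $x$, two different edges impose two independent linear conditions \eqref{eq:pairing} on $n(v,w)$. Three solutions would be collinear, so by Lemma~\ref{lem:collinear} they would share $v$ or $w$, and then coincide. Thus each value of $x$ comes from at most two ordered pairs $(v,w)$. It suffices to show that at most $c_0+1$ roots of unity occur as $x$.

If $\tau$ is cubic, its splitting field has group $S_3$. A root of unity $x$ in this field is fixed by the $3$-cycles. Multiplying \eqref{eq:dual} around the triangle gives $x^3=1$.

Otherwise the graph has at least five vertices. It is not a star, so it has two disjoint edges. Add an edge through a fifth vertex. Let $\sigma_1,\sigma_2,\sigma_3$ give these three edges, and let $S$ be their surface. By \eqref{eq:dual}, each rational angle gives a torsion point $(\sigma_1x,\sigma_2x,\sigma_3x)\in S$. Position (b) involves only four points, and position (a) forces $x=-1$. By Proposition~\ref{prop:cosets} and Theorem~\ref{thm:BZ}, there are at most $c_0$ values $x\ne-1$. \qed

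\section{Examples}\label{sec:examples}

\subsection{Spaces with large denominators}
Let $\zeta_1,\zeta_2,\zeta_3$ be roots of unity of odd, pairwise coprime orders $N_1,N_2,N_3>1$. Put
\[
c_j=\zeta_j+\zeta_j^{-1},\qquad s_j=\zeta_j-\zeta_j^{-1},\qquad K=\Q(c_1,c_2,c_3).
\]
Take the four lines $\R e^{i\theta}$ with $e^{2i\theta}=1,\ \zeta_2\zeta_3,\ \zeta_1\zeta_3,\ \zeta_1\zeta_2$. They have cross-ratio
\[
\frac{(1-\zeta_2\zeta_3)(\zeta_1\zeta_3-\zeta_1\zeta_2)}{(1-\zeta_1\zeta_3)(\zeta_2\zeta_3-\zeta_1\zeta_2)}=\frac{c_2-c_3}{c_1-c_3}\in K .
\]
Choose non-zero vectors on the first two lines whose sum lies on the third. Their $K$-span $V$ then contains all four lines. The three angles adjacent to the first line have common denominator $N=N_1N_2N_3$, and $[K(e^{2\pi i/N}):K]=8$.

The space $V$ has no right angle. Indeed, the vectors $n$ of the three angles among the first three lines are a basis of $W$ defined over $K$. Up to sign, their products with $n(\tau,\bar\tau)$ are
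\[
\frac{s_2-s_3}{c_2-c_3},\qquad\frac{s_1-s_3}{c_1-c_3},\qquad\frac{s_1+s_2}{c_1-c_2}.
\]
The $s_j$ belong to three different characters of the Galois group over $K$, so these three numbers are linearly independent over $K$. By \eqref{eq:pairing}, a right angle would give a linear relation among them. In particular the triple is not symmetric, and the constant in Theorem~\ref{thm:main} cannot be less than $8$.

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The degree in Theorem~\ref{thm:main} equals $\phi(N)/[K\cap\Q(e^{2\pi i/N}):\Q]$. This gives the first claim. With $\phi(N)\gg N/\log\log N$, it also gives the upper bound for $b(d)$.

For the lower bound let $d$ be large. Take $N_1=3$, and let $N_2$ be the product of the primes between $5$ and $\frac14\log d$, so that $N_2\le\sqrt d$. Let $N_3$ be a prime between $d/\phi(N_2)$ and $2d/\phi(N_2)$. Then $[K:\Q]=\phi(N_2N_3)/4\le d$. By Mertens' theorem, one of the angles has denominator
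\[
N_2N_3\ge d\,N_2/\phi(N_2)\gg d\log\log d .\qedhere
\]
\end{proof}

\subsection{Spaces with all rational amplitudes}
Let $K$ be the field of all totally real algebraic numbers. Let $\rho\in K$ with $0<\rho\le1$, and put $\tau=\sqrt{1-\rho^2}+i\rho$. For $\rho=1$ this is quadratic over $K$. For $\rho=\sqrt2-1$ the number $1-\rho^2$ has a negative conjugate, so $K(\tau)=K(\sqrt{1-\rho^2},i)$ has degree $4$.

We have $(\tau-w)(\bar\tau+w)=1-w^2+2i\rho w$. So the lines $w$ and $-w$ form an angle with cotangent $(1-w^2)/(2\rho w)$. If $\theta\in(0,\pi)$ is a rational multiple of $\pi$, then $\cot\theta\in K$. Hence
\[
w=-\rho\cot\theta+\sqrt{1+\rho^2\cot^2\theta}
\]
is a non-zero element of $K$, and it gives an angle of amplitude $\theta$. This completes the proof of Theorem~\ref{thm:count}.

\end{document}
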